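\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\supp{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title[A short proof of an extension identity]{A short proof of the multilinear Fourier extension identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bennett and Iliopoulou showed that, for $n$ transversal hypersurfaces in $\R^n$, the convolution of the squared moduli of the associated Fourier extensions is an explicit constant. We prove this in about half a page, under the original hypotheses, with one substitution and one application of Plancherel's theorem. The substitution obeys the mean value theorem exactly, so its injectivity, which occupies much of the original proof, follows from the formula for its Jacobian. The same lines give the weighted and parabolic identities, an identity over general subspaces, and the determinant formula behind the variable coefficient version.
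\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq 2$, and parametrise the graph of a $C^1$ function $\phi:\R^{n-1}\to\R$ by $\Sigma(\zeta)=(\zeta,\phi(\zeta))$. The \emph{Fourier extension operator} for this hypersurface is
$$
Eg(x)=\int_{\R^{n-1}}e^{ix\cdot\Sigma(\zeta)}g(\zeta)\,d\zeta,\qquad x\in\R^n,\quad g\in L^1(\R^{n-1}).
$$
When several functions $\phi_j$ are in play we write $\Sigma_j$ and $E_j$ accordingly. Most of what is known about these operators takes the form of inequalities; see \cite{S} for the linear theory and \cite{BCT} for the multilinear theory. For two transversal arcs in the plane, however, there is the exact formula
\begin{equation}\label{bilin}
\|E_1g_1\,E_2g_2\|_{L^2(\R^2)}^2=(2\pi)^2\int\frac{|g_1(\xi_1)g_2(\xi_2)|^2}{|\phi_1'(\xi_1)-\phi_2'(\xi_2)|}\,d\xi,
\end{equation}
which goes back to \cite{F} and is proved by a substitution followed by Plancherel's theorem. Bennett and Iliopoulou \cite{BI}, developing a viewpoint that they attribute to Drury, found its counterpart in $\R^n$. Our aim is to give their theorem a proof hardly longer than that of \eqref{bilin}.

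Put $N=n(n-1)$, and for $\xi=(\xi_1,\dots,\xi_n)\in(\R^{n-1})^n=\R^N$ let
$$
J(\xi)=\left|\det\begin{pmatrix}1&\cdots&1\\ \nabla\phi_1(\xi_1)&\cdots&\nabla\phi_n(\xi_n)\end{pmatrix}\right|.
$$
\begin{theorem}[{\cite[Theorem 1.1]{BI}}]\label{main}
Let $g_1,\dots,g_n\in L^1(\R^{n-1})$, and let $K_j$ be the convex hull of $\supp g_j$. If $J$ has no zero in $K=K_1\times\cdots\times K_n$, then for every $x\in\R^n$,
\begin{equation}\label{id}
|E_1g_1|^2*\cdots*|E_ng_n|^2(x)=(2\pi)^{N}\int_K\frac{|g_1(\xi_1)\cdots g_n(\xi_n)|^2}{J(\xi)}\,d\xi.
\end{equation}
\end{theorem}
The supports may be unbounded, no positive lower bound on $J$ is assumed, and \eqref{id} is an equality in $[0,\infty]$.

We know of two earlier proofs. The original one \cite[Section 2]{BI} reduces to $x=0$, makes a linear substitution, and applies Plancherel's theorem in $(n-1)^2$ of the variables. For each value of the dual variables it then makes a nonlinear substitution and applies Plancherel's theorem again. Its longest step shows that these nonlinear substitutions are injective: a failure of injectivity produces $n$ parallel segments, then equal directional derivatives along them, and finally a vector orthogonal to a spanning set.

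The second proof, due to Bennett, Nakamura and Shiraki \cite[Section 2.3]{BNS}, applies a general identity for the $k$-plane transform to the product of the $n$ hypersurfaces in $\R^{n^2}$. That identity is proved by rewriting a submanifold as a graph over a subspace, applying Plancherel's theorem once, and identifying the surface element by a Gram--Schmidt argument. Two more steps, not written out there, lead to \eqref{id}. One is the evaluation of a wedge product in $\R^{n^2}$. The other is the verification of a global transversality hypothesis, which is the injectivity problem again. This step cannot be skipped, as an example at the end of Section \ref{sec:further} shows.

Our proof uses the same two analytic tools as the planar one, and the saving is in the geometry. We work directly with the map
\begin{equation}\label{Phi}
\Phi:\R^N\to\R^N,\qquad \Phi(\xi)=\big(\Sigma_j(\xi_j)-\Sigma_n(\xi_n)\big)_{j=1}^{n-1},
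\end{equation}
whose Jacobian is $J$. The mean value theorem is false for general vector-valued maps, but it is true for this one:
\begin{equation}\label{mvt}
\text{if }\xi,\eta\in K,\text{ then }\ \Phi(\xi)-\Phi(\eta)=\Phi'(c)(\xi-\eta)\ \text{ for some }c\in K.
\end{equation}
The reason is that each $\phi_j$ has a variable to itself, so that the $n$ scalar mean value points are the components of a single point of $K$. Injectivity therefore comes with the Jacobian. No slicing, parallel segments, surface measures or wedge products are needed.

The use of the scalar mean value theorem for each $\phi_j$ is taken from \cite{BI}, as is the shear with which we compute the Jacobian. Treating all the variables at once is the approach of \cite{BNS}. Mean value criteria for injectivity are classical; see \cite[Section 4]{FMR}, and see \cite[Section 4]{Je} for a related argument of Steinig concerning curves. What we add is the observation \eqref{mvt} and the resulting shortening of the proof.

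The argument has several further consequences. For $G\in L^1(\R^N)$ and $x_1,\dots,x_n\in\R^n$ let
$$
\mathcal{E}G(x_1,\dots,x_n)=\int_{\R^N}e^{i(x_1\cdot\Sigma_1(\xi_1)+\cdots+x_n\cdot\Sigma_n(\xi_n))}G(\xi)\,d\xi.
$$
Integrals over $x_1+\cdots+x_n=x$ are taken with respect to $dx_1\cdots dx_{n-1}$, and quotients are understood to vanish where their numerators do.
\begin{theorem}\label{weighted}
Suppose that either
\begin{enumerate}
\item[(i)] $G$ vanishes outside a product of convex sets $K_j\subseteq\R^{n-1}$ on which $J$ has no zero, or
\item[(ii)] $\phi_1=\cdots=\phi_n=|\cdot|^2$.
\end{enumerate}
Then for every $x\in\R^n$,
$$
\int_{x_1+\cdots+x_n=x}|\mathcal{E}G|^2=(2\pi)^N\int_{\R^N}\frac{|G|^2}{J}.
$$
\end{theorem}
The choice $G=J^\sigma g_1\otimes\cdots\otimes g_n$, when integrable, gives the weighted and parabolic identities of \cite[Theorems 1.2--1.4]{BI}, up to the normalisation of the weight. In case (ii), the exponent $\sigma=1/2$ gives the higher-dimensional form found in \cite{BI} of the identity of Ozawa and Tsutsumi \cite{OT}.

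The parallel segments in \cite{BI} come from the convolution structure. Since \eqref{mvt} does not, we may also integrate over other subspaces.
\begin{theorem}\label{subspace}
For $1\leq j\leq m$ let $\phi_j:\R^{d_j}\to\R$ be $C^1$, let $g_j\in L^1(\R^{d_j})$, and let $L_j:\R^M\to\R^{d_j+1}$ be linear, where $M=d_1+\cdots+d_m$. Suppose that
$$
J_L(\xi)=\big|\det\big(L_1^*\Sigma_1'(\xi_1)\;\cdots\;L_m^*\Sigma_m'(\xi_m)\big)\big|
$$
has no zero in the product of the convex hulls of the supports of the $g_j$. Then
$$
\int_{\R^M}\prod_{j=1}^m|E_jg_j(L_jy)|^2\,dy=(2\pi)^M\int_{\R^M}\frac{|g_1(\xi_1)\cdots g_m(\xi_m)|^2}{J_L(\xi)}\,d\xi.
$$
\end{theorem}
Under an additional global transversality hypothesis, this formula is a case of \cite[Theorem 1]{BNS}. The point of Theorem \ref{subspace} is that the additional hypothesis is automatic for products of hypersurfaces that are graphs over convex sets. The corresponding fact for a single connected curve is noted in \cite{BNS}.

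\subsubsection*{Organisation of the paper.} Section \ref{sec:mainpf} contains the whole proof of Theorem \ref{main}. Section \ref{sec:further} records the changes needed for Theorems \ref{weighted} and \ref{subspace}. Sections \ref{sec:var} and \ref{sec:varp} show that our Jacobian computation also gives the variable coefficient inequality of \cite{BI}.

\section{The proof of Theorem \ref{main}}\label{sec:mainpf}
Let $G=g_1\otimes\cdots\otimes g_n$, and let $\Phi$ be as in \eqref{Phi}. The left hand side of \eqref{id} is the squared $L^2$ norm, in $y=(y_1,\dots,y_{n-1})\in(\R^n)^{n-1}$, of
\begin{equation}\label{product}
E_ng_n\Big(x-\sum_{j<n}y_j\Big)\prod_{j<n}E_jg_j(y_j)=\int_Ke^{iy\cdot\Phi(\xi)}e^{ix\cdot\Sigma_n(\xi_n)}G(\xi)\,d\xi.
\end{equation}
Writing $a_j=\nabla\phi_j(\xi_j)$ and $w_j=v_j-v_n$, we have, for $v\in(\R^{n-1})^n$,
\begin{equation}\label{deriv}
\begin{aligned}
\Phi'(\xi)v&=\big(v_j-v_n,\;a_j\cdot v_j-a_n\cdot v_n\big)_{j<n}\\
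&=\big(w_j,\;a_j\cdot w_j+(a_j-a_n)\cdot v_n\big)_{j<n}.
\end{aligned}
\end{equation}
The shear $v\mapsto(w_1,\dots,w_{n-1},v_n)$ has determinant $1$, and the last expression is block triangular in $(w,v_n)$. Hence
\begin{equation}\label{jac}
|\det\Phi'(\xi)|=|\det(a_1-a_n,\dots,a_{n-1}-a_n)|=J(\xi).
\end{equation}

Given $\xi,\eta\in K$, the mean value theorem provides $c_j\in K_j$ such that $\phi_j(\xi_j)-\phi_j(\eta_j)=\nabla\phi_j(c_j)\cdot(\xi_j-\eta_j)$. By the first line of \eqref{deriv},
$$
\Phi(\xi)-\Phi(\eta)=\Phi'(c)(\xi-\eta),\qquad c=(c_1,\dots,c_n)\in K.
$$
As $J(c)\neq0$, the map $\Phi$ is injective on $K$. It is therefore a $C^1$ diffeomorphism on the interior $\Omega$ of $K$, and $K\setminus\Omega$ is null because $K$ is convex.

Define $F(\Phi(\xi))=e^{ix\cdot\Sigma_n(\xi_n)}G(\xi)/J(\xi)$ for $\xi\in\Omega$, and $F=0$ off $\Phi(\Omega)$. The substitution $p=\Phi(\xi)$, $dp=J(\xi)\,d\xi$, shows that $F\in L^1(\R^N)$ and that \eqref{product} equals $\int e^{iy\cdot p}F(p)\,dp$. By Plancherel's theorem\footnote{For $F\in L^1$ this holds with infinite values allowed. Indeed, if $\widehat F\in L^2$, then $F$ has the same distributional Fourier transform as some $L^2$ function, and so $F\in L^2$.} its squared $L^2$ norm is
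$$
(2\pi)^N\int_{\R^N}|F(p)|^2\,dp=(2\pi)^N\int_K\frac{|G(\xi)|^2}{J(\xi)}\,d\xi,
$$
which proves \eqref{id}.\qed

\section{The proofs of Theorems \ref{weighted} and \ref{subspace}}\label{sec:further}
\begin{proof}[Proof of Theorem \ref{weighted}]
In case (i), the right hand side of \eqref{product} is $\mathcal{E}G(y,x-\sum_{j<n}y_j)$. The argument following \eqref{product} never uses that $G$ is a tensor product, so it applies unchanged.

In case (ii), replace $K$ by $\R^N$ and $\Omega$ by the open set $\{J\neq0\}$. The complement of $\Omega$ is the zero set of a nonzero polynomial, hence null, so we need only check that $\Phi$ is injective on $\Omega$. Let $\xi,\eta\in\Omega$ satisfy $\Phi(\xi)=\Phi(\eta)$. Since $\Phi$ is quadratic, $\Phi'(c)(\xi-\eta)=0$ with $c=(\xi+\eta)/2$. Moreover $\xi_j-\xi_n=\eta_j-\eta_n=c_j-c_n$ for all $j$, and by \eqref{jac} the function $J$ depends only on these differences. Thus $J(c)=J(\xi)\neq0$, and $\xi=\eta$.
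\end{proof}

\begin{proof}[Proof of Theorem \ref{subspace}]
Now let $\Phi(\xi)=\sum_jL_j^*\Sigma_j(\xi_j)$ and $G=g_1\otimes\cdots\otimes g_m$. Then $|\det\Phi'|=J_L$ and
$$
\prod_{j=1}^mE_jg_j(L_jy)=\int_{\R^M} e^{iy\cdot\Phi(\xi)}G(\xi)\,d\xi.
$$
Choosing $c_j$ as in Section \ref{sec:mainpf} gives $\Sigma_j(\xi_j)-\Sigma_j(\eta_j)=\Sigma_j'(c_j)(\xi_j-\eta_j)$. Applying $L_j^*$ and summing, we obtain \eqref{mvt} on the product $K$ of the convex hulls. So $\Phi$ is injective on $K$, and we finish as before with $F\circ\Phi=G/J_L$.
\end{proof}

The following example shows that it is not enough in Theorem \ref{main} for $J$ to be nonzero on the supports. Let $n=2$, $\phi_1=\sin$ and $\phi_2=0$, so that $J(\xi)=|\cos\xi_1|$. Let $h$ be the indicator function of $[-1,1]$, and let $I\in(0,\infty)$ be the right hand side of \eqref{id} for the pair $(h,h)$. Take $g_1=g_2=h+h(\cdot-2\pi)$. Then $J\geq\cos1$ on the supports, and the right hand side of \eqref{id} is $4I$. On the other hand, periodicity gives $E_jg_j(s,t)=(1+e^{2\pi is})E_jh(s,t)$, and so
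$$
E_1g_1(y)E_2g_2(-y)=E_1h(y)E_2k(-y),\qquad k=h(\cdot+2\pi)+2h+h(\cdot-2\pi).
$$
Theorem \ref{main} applies to the pair $(h,k)$, and shows that $|E_1g_1|^2*|E_2g_2|^2(0)=(1+4+1)I=6I$.

\section{The variable coefficient inequality}\label{sec:var}
For $1\leq j\leq n$ and $\lambda\geq1$ consider the operators
$$
T_{j,\lambda}f(x)=\int_{\R^{n-1}}e^{i\lambda\Theta_j(x,\zeta)}\psi_j(x,\zeta)f(\zeta)\,d\zeta,
$$
with $\Theta_j$ smooth and real-valued, and $\psi_j\in C_c^\infty(\R^n\times\R^{n-1})$. Let $A_j=\partial_x\partial_\zeta\Theta_j$. For any $n\times(n-1)$ matrix $A$, define $X(A)\in\R^n$ by $X(A)\cdot z=\det(A\;\,z)$ for all $z\in\R^n$. The vectors $X(A_j)$ take over the role of the normals to the hypersurfaces.
\begin{theorem}[{\cite[Theorem 4.1]{BI}}]\label{var}
Suppose that the $n$ vectors $X(A_j(x_j,\xi_j))$ are linearly independent for every choice of $(x_j,\xi_j)\in\supp\psi_j$. Then
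$$
\int_{x_1+\cdots+x_n=0}\;\prod_{j=1}^n|T_{j,\lambda}f_j(x_j)|^2\leq C\lambda^{-N}\prod_{j=1}^n\|f_j\|_2^2,
$$
with $C$ independent of $\lambda$ and the $f_j$.
\end{theorem}
As in \cite{BI}, we deduce this from a theorem of H\"ormander \cite{H}; see also \cite[Chapter IX]{S}. It states that if $b\in C_c^\infty(\R^N\times\R^N)$, and $\Psi$ is smooth and real-valued with $\det\partial_y\partial_\xi\Psi\neq0$ on $\supp b$, then the operator with kernel $e^{i\lambda\Psi(y,\xi)}b(y,\xi)$ has norm $O(\lambda^{-N/2})$ on $L^2(\R^N)$. In \cite[Section 5]{BI} the relevant determinant is evaluated by an induction over a family of block matrices. Only its absolute value is needed, and this can be read off from \eqref{jac}.

\section{Proof of Theorem \ref{var}}\label{sec:varp}
Put $y=(x_1,\dots,x_{n-1})$ and $x_n=-\sum_{j<n}x_j$. The product $\prod_jT_{j,\lambda}f_j(x_j)$ is the image of $f_1\otimes\cdots\otimes f_n$ under the operator with phase $\Psi(y,\xi)=\sum_j\Theta_j(x_j,\xi_j)$ and amplitude $b(y,\xi)=\prod_j\psi_j(x_j,\xi_j)$. The mixed Hessian of $\Psi$ is the linear map
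$$
Hv=(A_jv_j-A_nv_n)_{j<n}.
$$
By H\"ormander's theorem it suffices to show that, for arbitrary $n\times(n-1)$ matrices $A_1,\dots,A_n$,
\begin{equation}\label{hess}
|\det H|=\big|\det\big(X(A_1),\dots,X(A_n)\big)\big|.
\end{equation}
By continuity we may assume that the top $(n-1)\times(n-1)$ block of each $A_j$ is invertible. Replacing one $A_j$ by $A_jR$, with $R$ an invertible square matrix, multiplies both sides of \eqref{hess} by $|\det R|$. We may therefore assume that each top block is the identity. Then $A_ju=(u,a_j\cdot u)$ for some $a_j\in\R^{n-1}$, so that $X(A_j)=(-a_j,1)$ and $H$ is the map in \eqref{deriv}. In this case \eqref{hess} is \eqref{jac}.\qed

\end{document}
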